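\documentclass{amsart}

\usepackage{amssymb,mathtools,esint}
\usepackage[pdfborder={0 0 0}]{hyperref}

\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prp}[equation]{Proposition}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\numberwithin{equation}{section}

\newcommand\R{\mathbb{R}}
\newcommand\Rp{{\mathbb{R}^{n+1}_+}}
\newcommand\Rw{{\mathbb{R}^{n+1}}}
\newcommand\1{\mathbf{1}}
\newcommand\D{\mathcal{D}}
\newcommand\s{\mathcal{S}}
\newcommand\T{\mathcal{T}}
\newcommand\Od{\mathcal{O}}
\newcommand\Reg{\mathcal{R}}
\newcommand\G{\mathfrak{G}}
\newcommand\NT{\widetilde N_+}
\newcommand\Lus{\mathcal{A}_2^+}
\newcommand\abs[1]{\lvert#1\rvert}
\newcommand\norm[1]{\lVert#1\rVert}
\DeclareMathOperator\Tr{Tr}
\DeclareMathOperator\dist{dist}
\DeclareMathOperator\re{Re}

\begin{document}

\title[The higher order $L^p$ Neumann problem]{A short proof of well posedness of the $L^p$ Neumann problem for higher order elliptic equations}
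\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Barton proved that the Neumann problem in $\mathbb{R}^{n+1}_+$, for elliptic operators of order $2m$ with bounded self-adjoint $t$-independent coefficients, is well posed for data in $L^p$ when $\max(1,\frac{2n}{n+2}-\varepsilon)<p<2$. We give a short proof of this theorem, including the nontangential estimate, the area integral estimate and uniqueness. From the theory of these operators we use only the Caccioppoli inequality and the known $L^2$ bounds on layer potentials. The main step replaces the bad part of a Calder\'on--Zygmund decomposition of the data by an interior source, to which an $L^2$ estimate applies.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Let $m$ and $n$ be positive integers. This paper concerns operators
\begin{equation}\label{eqn:L}
Lu=(-1)^m\sum_{\abs\alpha=\abs\beta=m}\partial^\alpha(A_{\alpha\beta}\,\partial^\beta u)
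\end{equation}
in $\Rw=\{(x,t):x\in\R^n,\ t\in\R\}$. The coefficients are complex, bounded and measurable. We assume throughout that they are $t$-independent and self-adjoint,
\begin{equation}\label{eqn:coefficients}
A_{\alpha\beta}(x,t)=A_{\alpha\beta}(x)=\overline{A_{\beta\alpha}(x)},
\end{equation}
and that for some $\lambda>0$, all $\varphi\in C_0^\infty(\Rw)$ and all $t\in\R$,
\begin{equation}\label{eqn:elliptic}
\sum_{\abs\alpha=\abs\beta=m}\int_{\R^n}\overline{\partial^\alpha\varphi(x,t)}\,A_{\alpha\beta}(x)\,\partial^\beta\varphi(x,t)\,dx
\geq\lambda\int_{\R^n}\abs{\nabla^m\varphi(x,t)}^2\,dx.
\end{equation}

Neumann data are arrays $g=(g_\gamma)_{\abs\gamma=m-1}$ of functions on $\R^n$. If $Lw=0$ in $\Rp$, we write $\mathrm{M}_A^+w\ni g$ when
\begin{equation}\label{eqn:neumann}
\sum_{\abs\alpha=\abs\beta=m}\int_\Rp\overline{\partial^\alpha\varphi}\,A_{\alpha\beta}\,\partial^\beta w
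=\sum_{\abs\gamma=m-1}\int_{\R^n}\overline{\partial^\gamma\varphi(x,0)}\,g_\gamma(x)\,dx
\end{equation}
for all $\varphi\in C_0^\infty(\Rw)$. Solutions are measured by the modified nontangential maximal function and the area integral,
\begin{align*}
\NT H(x)&=\sup_{\abs{x-y}<s}\biggl(\fint_{B((y,s),s/2)}\abs H^2\biggr)^{1/2},\\
\Lus H(x)&=\biggl(\int_0^\infty\!\!\int_{\abs{x-y}<t}\abs{H(y,t)}^2\,\frac{dy\,dt}{t^{n+1}}\biggr)^{1/2}.
\end{align*}
If $\NT(\nabla^mw)\in L^p(\R^n)$ for some $p\geq1$, then the left side of \eqref{eqn:neumann} converges absolutely; see \eqref{eqn:tent:box} below.

The Neumann problem with data in $L^2$ was solved by Barton, Hofmann and Mayboroda \cite{BarHM18,BarHM21}. Our purpose is to give a short proof of the following theorem of Barton \cite{Bar25}.

\begin{thm}\label{thm:main}
Let $L$ be an operator of the form \eqref{eqn:L} whose coefficients are bounded and satisfy \eqref{eqn:coefficients} and \eqref{eqn:elliptic}. There is an $\varepsilon>0$, depending only on $n$, $m$, $\lambda$ and $\norm A_{L^\infty}$, such that the following holds whenever
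\begin{equation}\label{eqn:range}
\max\Bigl(1,\frac{2n}{n+2}-\varepsilon\Bigr)<p<2.
\end{equation}
For each $g\in L^p(\R^n)$ there is a function $w$ with $Lw=0$ in $\Rp$, $\mathrm{M}_A^+w\ni g$, and
\begin{equation}\label{eqn:main}
\norm{\Lus(t\nabla^m\partial_tw)}_{L^p(\R^n)}+\norm{\NT(\nabla^mw)}_{L^p(\R^n)}\leq C_p\norm g_{L^p(\R^n)},
\end{equation}
where $C_p$ depends only on $p$, $n$, $m$, $\lambda$ and $\norm A_{L^\infty}$. Any solution $\widetilde w$ with the same data and with $\NT(\nabla^m\widetilde w)\in L^p(\R^n)$ differs from $w$ by a polynomial of degree at most $m-1$.
\end{thm}

The uniqueness statement is slightly stronger than the one in \cite{Bar25}, since it assumes no bound on the area integral.

\subsection{The history of the Neumann problem}

For harmonic functions in Lipschitz domains, the case $p=2$ is due to Jerison and Kenig \cite{JerK81}, who used a Rellich identity. Dahlberg and Kenig \cite{DahK87} reached the range $1<p<2+\varepsilon$, and Kenig and Pipher \cite{KenP93} treated real symmetric second order operators whose coefficients are constant in a transverse direction. The extrapolation to small $p$ in these papers, and in the work of Auscher and Mourgoglou \cite{AusM14} on systems, depends on H\"older continuity of solutions.

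Such continuity may fail for systems and for higher order equations. Shen \cite{She06,She07} used boundary reverse H\"older inequalities in its place. He obtained the range \eqref{eqn:range} in Lipschitz domains for constant coefficient symmetric systems and for the biharmonic Neumann problem, which Verchota \cite{Ver05} had solved for $p$ near~$2$. The same range occurs in the a priori estimates of Auscher and Stahlhut \cite{AusS16} for second order systems with $t$-independent coefficients. The only earlier proof of Theorem~\ref{thm:main} known to us is that of \cite{Bar25}.

\subsection{Layer potentials and the method of proof}

The proof in \cite{Bar25} starts from the Neumann problem with data in $\dot W^{-1,p'}$, which is solved in \cite{Bar21} by Shen's good-$\lambda$ method. Duality then shows that the Neumann trace of the double layer potential is invertible. To obtain \eqref{eqn:main} and uniqueness, Barton proves estimates on the Newton potential for a range of exponents, combines them with the trace theorems of \cite{BarHM19} to bound the layer potentials for $p<2$, and extends the Green's formula to solutions with $L^p$ bounds. Her bounds on layer potentials for $p<2$ form a second theorem of \cite{Bar25}, which we neither use nor reprove.

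We need layer potentials only at $p=2$ (Theorem~\ref{thm:potentials}). We use no result proven in \cite{Bar21} or \cite{Bar25}, and we invert no boundary operator. The argument has three steps.

First, we prove an $L^2$ estimate for the Neumann problem with an interior source $\Psi\in L^2(dx\,dt/t)$. It rests on two observations: the part of the Newton potential that is odd in $t$ can be bounded by Schur's test, and only this part is needed. Estimates of this kind appear in \cite{AusA11,HofMM15} and \cite[Section~4]{Bar25}. We also use a Rellich inequality. It is a form of the one in \cite{BarHM18}, proven by difference quotients in the manner of Savar\'e \cite{Sav98}.

Second, we study a solution $v$ whose Neumann data vanish on a cube. We bound the oscillation of $\nabla^{m-1}v$ on the boundary, in $L^q$, by a local integral of $t\abs{\nabla^mv}^2$. That such a local estimate determines the range of $p$ is Shen's idea. The gain of $\varepsilon$ comes from hole filling \cite{Wid71} and from the improvement of Sobolev's inequality under a Morrey condition, as in \cite{Ada75}. Local nontangential estimates, and their relation to problems with interior sources, have been studied for second order equations in \cite{KenP93,MouPT22,FenL24}.

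Third, we make a Calder\'on--Zygmund decomposition of $g$. By duality, the second step lets us exchange the bad part for an interior source without changing the solution away from the bad cubes. The first step then gives an $L^2$ bound off the exceptional set. Bounds of that form are familiar from the theory of singular integrals without regular kernels \cite{DuoM99,BluK03}, where a semigroup is used to modify the bad part. Both terms in \eqref{eqn:main} are handled at once, and the local estimates of the second step also give uniqueness.

\subsection{Outline}

Section~\ref{sec:dfn} fixes notation. Section~\ref{sec:prelim} states the results that we quote and proves some elementary inequalities. The three steps above occupy Sections~\ref{sec:newton}, \ref{sec:local} and~\ref{sec:neumann}, respectively.

\section{Definitions}\label{sec:dfn}

Constants $C$ depend only on $n$, $m$, $\lambda$ and $\norm A_{L^\infty}$; subscripts indicate further dependence. We abbreviate the norm of $L^p(\R^n)$ to $\norm{\,\cdot\,}_p$, and write $\1_+$ for the characteristic function of $\Rp$. Functions on $\Rp$ are extended by zero when multiplied by~$\1_+$.

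Cubes are open subsets of $\R^n$ with sides parallel to the axes. If $Q$ is a cube of side length $\ell(Q)$, then $cQ$ is its concentric dilate, and
\[
T(Q)=Q\times(0,\ell(Q)),\qquad W(Q)=2Q\times(\ell(Q)/8,\ell(Q)).
\]
If $Y=(y,s)\in\Rp$, then $B_Y=B(Y,s/2)$.

\subsection{Arrays of functions and function spaces}

For arrays indexed by multiindices of the same length, we put $\langle F,H\rangle_E=\sum_\zeta\int_E\overline{F_\zeta}\,H_\zeta$. The set $E$ is $\Rp$ when none is shown.

The space $\dot W^{m,2}(E)$ consists of the functions with $\nabla^mu\in L^2(E)$, modulo polynomials of degree at most $m-1$. Elements of $\dot W^{m,2}(\Rp)$ extend to elements of $\dot W^{m,2}(\Rw)$, and $C_0^\infty(\Rw)$ is dense in both spaces. We let $\Tr_{m-1}u$ be the Sobolev trace of $\nabla^{m-1}u$ on $\R^n$; it is determined up to a constant array.

Let $\G$ be the space of bounded, compactly supported arrays $(g_\gamma)_{\abs\gamma=m-1}$ on $\R^n$ with integral zero. It is dense in $L^p(\R^n)$ for $1<p<\infty$. If $g\in\G$, then the trace and Poincar\'e inequalities show that $\varphi\mapsto\langle\Tr_{m-1}\varphi,g\rangle_{\R^n}$ is well defined and bounded on $\dot W^{m,2}(\Rp)$.

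We use the notation
\begin{gather*}
u^h(x,t)=u(x,t+h),\qquad \Od H(x,t)=H(x,t)-H(x,-t)\quad(t>0),\\
\norm H_\T^2=\int_\Rp\abs{H(x,t)}^2\,\frac{dx\,dt}t,\\
I_h(u)=\frac1h\int_{\R^n\times(0,h)}\abs{\nabla^mu}^2,\qquad I(u)=\limsup_{h\to0^+}I_h(u).
\end{gather*}
Finally, fix a real $\phi\in C_0^\infty(B((0,1/4),1/8))$ such that $\int\phi P=P(0)$ for all polynomials $P$ of degree at most $m-1$. (A bump function times a suitable polynomial will do.) The mollifier
\[
J_hf(X)=\int f(X+hY)\,\phi(Y)\,dY
\]
leaves these polynomials fixed.

\subsection{Elliptic differential operators and Neumann boundary values}

The equation $Lu=0$ in an open set $E$ means that $u\in\dot W^{m,2}_{loc}(E)$ and $\langle\nabla^m\varphi,A\nabla^mu\rangle_E=0$ for all $\varphi\in C_0^\infty(E)$. Put
\[
a(\varphi,u)=\langle\nabla^m\varphi,A\nabla^mu\rangle_\Rp.
\]
By density, \eqref{eqn:elliptic} holds for elements of $\dot W^{m,2}$ after integration in $t$ over any interval. In particular $a$ is an equivalent inner product on $\dot W^{m,2}(\Rp)$. So for $g\in\G$ and $\Psi\in L^2(\Rp)$ there is a unique $u\in\dot W^{m,2}(\Rp)$ with
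\begin{equation}\label{eqn:energy}
a(\varphi,u)=\langle\Tr_{m-1}\varphi,g\rangle_{\R^n}+\langle\nabla^m\varphi,\Psi\rangle
\quad\text{for all }\varphi\in\dot W^{m,2}(\Rp).
\end{equation}
We call $u$ the \emph{energy solution with data} $(g,\Psi)$. If $\Psi=0$, then $Lu=0$ in $\Rp$ and $\mathrm{M}_A^+u\ni g$.

\begin{defn}
A function $v\in\dot W^{m,2}(T(Q))$ is a \emph{Neumann solution over} the cube $Q$ if $a(\varphi,v)=0$ for all $\varphi\in C_0^\infty(Q\times(-\ell(Q),\ell(Q)))$.
\end{defn}

Such a function is also a Neumann solution over every cube contained in~$Q$.

\subsection{Potential operators}

For $H\in L^2(\Rw)$ and $g\in\G$, the Newton potential $\Pi H$ and the single layer potential $\s g$ are the elements of $\dot W^{m,2}(\Rw)$ such that, for all $\varphi$ in that space,
\begin{align*}
\langle\nabla^m\varphi,A\nabla^m\Pi H\rangle_\Rw&=\langle\nabla^m\varphi,H\rangle_\Rw,\\
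\langle\nabla^m\varphi,A\nabla^m\s g\rangle_\Rw&=\langle\Tr_{m-1}\varphi,g\rangle_{\R^n}.
\end{align*}
By \eqref{eqn:coefficients}, the bounded operator $\nabla^m\Pi$ on $L^2(\Rw)$ is self-adjoint and commutes with vertical translations.

For $u\in\dot W^{m,2}(\Rp)$, the double layer potential of $\Tr_{m-1}u$ is
\begin{equation}\label{eqn:D}
\D u=\Pi(\1_+A\nabla^mu)-\1_+u.
\end{equation}
Its derivatives are taken separately in the two open half spaces. If $u$ is the energy solution with data $(g,\Psi)$, then \eqref{eqn:energy} says that $\Pi(\1_+A\nabla^mu)=\s g+\Pi(\1_+\Psi)$. This gives the Green's formula
\begin{equation}\label{eqn:green}
\1_+\nabla^mu=\nabla^m\s g-\nabla^m\D u+\nabla^m\Pi(\1_+\Psi)\quad\text{in }\Rw\setminus\R^n.
\end{equation}

We measure potentials by
\[
\norm V_*=\norm{\NT(\nabla^mV)}_2+\norm{\widetilde N_-(\nabla^mV)}_2
+\biggl(\int_{\Rw\setminus\R^n}\abs{\nabla^m\partial_tV}^2\,\abs t\,dx\,dt\biggr)^{1/2},
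\]
where $\widetilde N_-$ is the analogue of $\NT$ in the lower half space. By Fatou's lemma and weak compactness, $\norm V_*$ is lower semicontinuous under $L^2$ convergence of $\nabla^mV$. Note also that
\begin{equation}\label{eqn:odd}
\norm{\NT(\Od\nabla^mV)}_2\leq\norm V_*.
\end{equation}

\section{Preliminaries}\label{sec:prelim}

\subsection{Solutions to elliptic equations}

The Caccioppoli inequality \cite[Section~3]{Bar16}, combined with the Poincar\'e inequality, states that
\[
\int_{B(X,r)}\abs{\nabla^mU}^2\leq\frac C{r^2}\int_{B(X,2r)}\abs{\nabla^{m-1}U}^2
\quad\text{if $LU=0$ in $B(X,2r)$.}
\]
Vertical difference quotients of solutions are solutions. Applying the inequality to them, and covering by balls, gives the form that we will use.

\begin{lem}\label{lem:caccioppoli}
If $LU=0$ in the $r$-neighborhood $E_r$ of a measurable set $E\subset\Rw$, then
\[
\int_E\abs{\nabla^m\partial_tU}^2\leq\frac C{r^2}\int_{E_r}\abs{\nabla^mU}^2.
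\]
\end{lem}

The next lemma is our Rellich inequality.

\begin{lem}\label{lem:rellich}
If $u\in\dot W^{m,2}(\Rp)$ and $h>0$, then $\lambda hI_h(u)\leq2\re a(u-u^h,u)$.
\end{lem}

\begin{proof}
Since $a$ is an inner product,
\[
2\re a(u-u^h,u)=a(u,u)-a(u^h,u^h)+a(u-u^h,u-u^h)\geq a(u,u)-a(u^h,u^h).
\]
By $t$-independence the right side equals $\langle\nabla^mu,A\nabla^mu\rangle_{\R^n\times(0,h)}$. Now use \eqref{eqn:elliptic}.
\end{proof}

\subsection{Tent spaces}

\begin{lem}
Let $H\in L^2_{loc}(\Rp)$, let $x_0\in\R^n$, and let $R$ be a cube. Then
\begin{gather}
\label{eqn:tent:L2}
\norm{\NT H}_2+\norm{\Lus H}_2\leq C\norm H_\T,\\
\label{eqn:tent:carleson}
\int_\Rp\frac{\abs{H(X)}^2}{\abs{X-(x_0,0)}}\,dX\leq C\norm{\NT H}_2^2,\\
\label{eqn:tent:box}
\fint_{T(R)}\abs H+\biggl(\fint_{W(R)}\abs H^2\biggr)^{1/2}\leq C\fint_{3R}\NT H.
\end{gather}
\end{lem}

\begin{proof}
Let $H^\sharp(Y)=(\fint_{B_Y}\abs H^2)^{1/2}$. If $\abs{x-y}<s$, then $B_{(y,s)}$ lies in the cone $\{(z,t):\abs{z-x}<3t\}$. Hence $\NT H(x)^2$ and $\Lus H(x)^2$ are at most $C$ times the integral of $\abs H^2t^{-n-1}$ over this cone. Integration in $x$ gives \eqref{eqn:tent:L2}.

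The weight $\abs{X-(x_0,0)}^{-1}$ is constant up to a bounded factor on each $B_Y$. By Fubini's theorem, we may therefore replace $\abs H$ by $H^\sharp$ on the left of \eqref{eqn:tent:carleson}. The integral of this weight over any box $T(Q)$ is at most $C\abs Q$, so \eqref{eqn:tent:carleson} follows from Carleson's lemma \cite[Chapter~II, Section~2]{Ste93}.

Fubini's theorem also gives $\int_{T(R)}\abs H\leq C\int_{3R\times(0,2\ell(R))}H^\sharp$, and $H^\sharp(y,s)\leq\NT H(y)$. Finally, $W(R)$ is covered by boundedly many balls $B_{(y,s)}$ with $(y,s)\in W(R)$, and for these $H^\sharp(y,s)\leq\NT H(x)$ whenever $\abs{x-y}<\ell(R)/8$. This proves \eqref{eqn:tent:box}.
\end{proof}

\subsection{The double and single layer potentials}

The following $L^2$ theorem is the one deep result that we quote. It is also among the starting points of \cite{Bar21,Bar25}. It holds for all bounded $t$-independent coefficients that satisfy the G\r{a}rding inequality in $\Rw$, and so in particular for ours.

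\begin{thm}[Barton, Hofmann and Mayboroda \cite{BarHM17,BarHM21}]\label{thm:potentials}
If $g\in\G$ and $\varphi\in C_0^\infty(\Rw)$, then
\[
\norm{\s g}_*\leq C\norm g_2,\qquad\norm{\D\varphi}_*\leq C\norm{\nabla_x\Tr_{m-1}\varphi}_2.
\]
\end{thm}

The square function bounds are the main theorem of \cite{BarHM17}, and the nontangential bounds are the case $p=2$ of the theorem on layer potentials in \cite{BarHM21}. Bounds stated there in $\Rp$ pass to the lower half space under the change of variables $t\mapsto-t$.

\begin{cor}\label{cor:D}
If $u\in\dot W^{m,2}(\Rp)$, then $\norm{\D u}_*\leq CI(u)^{1/2}$.
\end{cor}

\begin{proof}
Extend $u$ to $\dot W^{m,2}(\Rw)$, and choose $\varphi_h\in C_0^\infty(\Rw)$ with $\norm{\nabla^m(u-\varphi_h)}_{L^2(\Rw)}\leq h$. By Minkowski's inequality,
\[
\norm{\nabla^mJ_h\varphi_h(\,\cdot\,,0)}_2^2\leq CI_h(\varphi_h)\leq CI_h(u)+Ch.
\]
As $h\to0$ we have $J_h\varphi_h\to u$ in $\dot W^{m,2}$, and so $\nabla^m\D J_h\varphi_h\to\nabla^m\D u$ in $L^2$. Apply Theorem~\ref{thm:potentials} to $J_h\varphi_h$ and use lower semicontinuity.
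\end{proof}

\section{The Newton potential}\label{sec:newton}

In this section we prove an $L^2$ estimate for energy solutions with an interior source. Throughout, $\Psi\in L^2(\Rp)$ satisfies $\norm\Psi_\T<\infty$ and is extended by zero to $\Rw$. We let $\Gamma\subset\Rp$ be an open set such that $\Psi=0$ almost everywhere in $B_Y$ for each $Y\in\Gamma$.

\begin{lem}\label{lem:newton}
We have $\norm{\Od\nabla^m\Pi\Psi}_\T+\norm{\1_\Gamma\,t\nabla^m\partial_t\Pi\Psi}_\T\leq C\norm\Psi_\T$.
\end{lem}

\begin{proof}
For each integer $k$, let $S_k=\R^n\times[2^k,2^{k+1})$ and put
\[
c_k=\norm{\1_{S_k}\Psi}_\T,\qquad H_k=\nabla^m\Pi(\1_{S_k}\Psi),\qquad Z_k=\abs{\Od H_k}+\1_\Gamma\abs{t\,\partial_tH_k}.
\]
Then $\int_\Rw\abs{H_k}^2\leq C2^kc_k^2$. We claim that
\begin{equation}\label{eqn:schur}
\norm{\1_{S_j}Z_k}_\T^2\leq C2^{-\abs{j-k}}c_k^2.
\end{equation}

Suppose that $j\geq k-1$. The function $\Pi(\1_{S_k}\Psi)$ is a solution in the $2^{j-1}$-neighborhood of $\Gamma\cap S_j$. By Lemma~\ref{lem:caccioppoli}, the left side of \eqref{eqn:schur} is at most $C2^{-j}\int_\Rw\abs{H_k}^2\leq C2^{k-j}c_k^2$.

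Suppose that $j\leq k-2$. The function $\Pi(\1_{S_k}\Psi)$ is a solution in $\{t<2^k\}$, so Lemma~\ref{lem:caccioppoli} gives
\[
\int_{\abs t<2^{k-1}}\abs{\partial_tH_k}^2\,dx\,dt\leq C2^{-k}c_k^2.
\]
Since $\abs{\Od H_k(x,t)}^2\leq2t\int_{-t}^t\abs{\partial_sH_k(x,s)}^2\,ds$, both terms of $Z_k$ contribute at most $C2^{j-k}c_k^2$. This proves \eqref{eqn:schur}.

The series $\sum_kH_k$ converges to $\nabla^m\Pi\Psi$ in $L^2$. By Lemma~\ref{lem:caccioppoli} it may be differentiated termwise in $t$ on $\Gamma$. The lemma now follows from \eqref{eqn:schur}, the triangle inequality, and Young's inequality for sequences.
\end{proof}

\begin{prp}\label{prp:L2}
If $g\in\G$, then the energy solution $u$ with data $(g,\Psi)$ satisfies
\[
\norm{\NT(\nabla^mu)}_2+\norm{\1_\Gamma\,t\nabla^m\partial_tu}_\T\leq C\norm g_2+C\norm\Psi_\T.
\]
\end{prp}

\begin{proof}
The left side of \eqref{eqn:green} vanishes in the lower half space. Applying $\Od$ to both sides therefore gives
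\[
\nabla^mu=\Od\nabla^m(\s g-\D u)+\Od\nabla^m\Pi\Psi\quad\text{in }\Rp.
\]
We use this formula, with \eqref{eqn:odd} and \eqref{eqn:tent:L2}, for the nontangential term, and we use \eqref{eqn:green} itself for the other term. By Lemma~\ref{lem:newton} and Theorem~\ref{thm:potentials}, it remains only to show that
\begin{equation}\label{eqn:Du}
\norm{\D u}_*\leq C\norm g_2+C\norm\Psi_\T.
\end{equation}
By linearity we may treat $g$ and $\Psi$ separately.

Let $\Psi=0$. Integration in $t$ gives $\norm{\Tr_{m-1}(u-u^h)}_2\leq hI_h(u)^{1/2}$. By Lemma~\ref{lem:rellich} and \eqref{eqn:energy}, $\lambda I_h(u)\leq2\norm g_2I_h(u)^{1/2}$. Thus \eqref{eqn:Du} follows from Corollary~\ref{cor:D}.

Let $g=0$. By density and lower semicontinuity, it suffices to prove \eqref{eqn:Du} for $\Psi\in C_0^\infty(\Rp)$. Then $a(u-u^h,u)=\langle\nabla^mu,\Psi-\Psi^{-h}\rangle$, and Lemma~\ref{lem:rellich} gives
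\[
\lambda I(u)\leq2\re\langle\nabla^mu,\partial_t\Psi\rangle<\infty.
\]
Because $\nabla^m\Pi$ is self-adjoint and commutes with $\partial_t$, the number $\langle\nabla^m\Pi\Psi,\partial_t\Psi\rangle$ is purely imaginary. So by \eqref{eqn:green}, an integration by parts, and Corollary~\ref{cor:D},
\[
\lambda I(u)\leq2\abs{\langle\nabla^m\partial_t\D u,\Psi\rangle}\leq2\norm{\D u}_*\norm\Psi_\T\leq CI(u)^{1/2}\norm\Psi_\T.
\]
Hence $I(u)^{1/2}\leq C\norm\Psi_\T$, and \eqref{eqn:Du} again follows from Corollary~\ref{cor:D}.
\end{proof}

\section{Solutions with vanishing Neumann boundary values}\label{sec:local}

We now prove local estimates for Neumann solutions, in terms of the quantity
\[
\psi_v(Q)=\frac1{\ell(Q)}\int_{T(Q)}\abs{\nabla^mv}^2.
\]

\begin{lem}\label{lem:local}
Let $v$ be a Neumann solution over $2Q$. Then
\begin{align}
\label{eqn:local:slice}
\frac1h\int_{Q\times(0,h)}\abs{\nabla^mv}^2&\leq C\psi_v(2Q)\quad\text{for }0<h\leq\ell(Q),\\
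\label{eqn:local:N}
\norm{\NT(\1_{T(Q)}\nabla^mv)}_2^2&\leq C\psi_v(2Q).
\end{align}
\end{lem}

\begin{proof}
The hypotheses on $A$ are invariant under dilation, so we may take $\ell(Q)=1$. Let $M=\psi_v(2Q)^{1/2}$. After subtracting a polynomial, we have $\norm v_{W^{m,2}(T(2Q))}\leq CM$. Take a real $\eta\in C_0^\infty(2Q\times(-2,2))$ that equals $1$ on $E=\frac32Q\times(-\frac32,\frac32)$, and put $u=\eta v\in W^{m,2}(\Rp)$.

The commutator $\mathcal Cf=\nabla^m(\eta f)-\eta\nabla^mf$ is a differential operator of order $m-1$. For $\varphi\in W^{m,2}(\Rp)$ we have $a(\eta\varphi,v)=0$ by density, and so
\[
a(\varphi,u)=\langle\nabla^m\varphi,H\rangle-\langle\mathcal C\varphi,A\nabla^mv\rangle,\qquad H=A\,\mathcal Cv.
\]
Take $\varphi=u-u^h$. Then $\norm\varphi_{W^{m-1,2}(\Rp)}\leq ChM$, so the last term is at most $ChM^2$ in absolute value. Since $A$ is $t$-independent, $H$ and $\partial_tH$ have norm at most $CM$ in $L^2(\Rp)$. Hence $\sup_t\norm{H(\,\cdot\,,t)}_2\leq CM$, and
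\begin{align*}
\abs{\langle\nabla^m(u-u^h),H\rangle}
&=\abs{\langle\nabla^mu,H\rangle_{\R^n\times(0,h)}+\langle\nabla^mu^h,H^h-H\rangle}\\
&\leq ChMI_h(u)^{1/2}+ChM^2.
\end{align*}
Lemma~\ref{lem:rellich} now gives $I_h(u)\leq CM^2$ for all $h>0$, which proves \eqref{eqn:local:slice}. By Corollary~\ref{cor:D}, it also gives $\norm{\D u}_*\leq CM$.

Let $U=\Pi(\1_+A\nabla^mu)$. Then $\norm{\nabla^mU}_{L^2(\Rw)}\leq CM$. Moreover $LU=0$ in the two-sided box $E$, because $a(\varphi,u)=a(\varphi,v)=0$ for $\varphi\in C_0^\infty(E)$. By Lemma~\ref{lem:caccioppoli},
\[
\norm{\1_{T(Q)}\Od\nabla^mU}_\T^2\leq2\int_{Q\times(-1,1)}\abs{\nabla^m\partial_tU}^2\leq CM^2.
\]
By \eqref{eqn:D}, $\nabla^mv=\Od\nabla^mU-\Od\nabla^m\D u$ in $T(Q)$. Thus \eqref{eqn:local:N} follows from \eqref{eqn:tent:L2} and \eqref{eqn:odd}.
\end{proof}

Each of these two bounds improves itself.

\begin{lem}\label{lem:improve}
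There is a $\kappa\in(0,1)$, depending only on $n$, $m$, $\lambda$ and $\norm A_{L^\infty}$, such that every Neumann solution $v$ over $2Q$ satisfies
\begin{align}
\label{eqn:morrey}
\psi_v(R)&\leq C\Bigl(\frac{\ell(R)}{\ell(Q)}\Bigr)^\kappa\psi_v(2Q)\quad\text{for all cubes }R\subset Q,\\
\label{eqn:weight}
\psi_v(Q)&\leq\frac C{\ell(Q)^2}\int_{T(2Q)}t\abs{\nabla^mv}^2.
\end{align}
\end{lem}

\begin{proof}
Let $x_0$ be the center of $R$. For $j\geq0$, let $Q_j\subset2Q$ be the cube with center $x_0$ and side length $2^{-j}\ell(Q)$, and put $\Sigma_j=\sum_{k\geq j}\psi_v(Q_k)$. By \eqref{eqn:tent:carleson} and \eqref{eqn:local:N},
\[
\Sigma_{j+1}\leq C\int_{T(Q_{j+1})}\frac{\abs{\nabla^mv(X)}^2}{\abs{X-(x_0,0)}}\,dX\leq C_0\psi_v(Q_j).
\]
In particular $\Sigma_0\leq C\psi_v(2Q)<\infty$. Since $\psi_v(Q_j)=\Sigma_j-\Sigma_{j+1}$, we obtain $\Sigma_{j+1}\leq\frac{C_0}{C_0+1}\Sigma_j$. Thus $\psi_v(Q_j)\leq C2^{-\kappa j}\psi_v(2Q)$ for some $\kappa\in(0,1)$. Choosing $j$ with $Q_{j+1}\subset R\subset Q_j$ gives \eqref{eqn:morrey}.

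For \eqref{eqn:weight}, let $d(x)=\dist(x,\R^n\setminus2Q)$. Take a Whitney decomposition of $2Q$ into cubes $R$ whose doubles lie in $2Q$ and have bounded overlap, with $d$ comparable to $\ell(R)$ on $2R$. For $0<\theta<1$, let $Z$ be the union of the boxes $R\times(0,\theta\ell(R))$. Applying \eqref{eqn:local:slice} to each $R$ and summing, we find that
\[
\int_Zd\,\abs{\nabla^mv}^2\leq C\theta\int_{T(2Q)}d\,\abs{\nabla^mv}^2.
\]
Fix $\theta$ so that $C\theta\leq1/2$. Almost everywhere in $T(2Q)\setminus Z$ we have $d\leq Ct/\theta$. Hence
\[
\int_{T(2Q)}d\,\abs{\nabla^mv}^2\leq2\int_{T(2Q)\setminus Z}d\,\abs{\nabla^mv}^2\leq C\int_{T(2Q)}t\abs{\nabla^mv}^2.
\]
Since $d\geq\ell(Q)/2$ on $Q$, this proves \eqref{eqn:weight}.
\end{proof}

When $h$ is an integer power of $2$, we define a function $\omega_hv$ on $\R^n$ by
\[
\omega_hv=h\biggl(\fint_{T(R)}\abs{\nabla^mv}^2\biggr)^{1/2}=h^{1-n/2}\psi_v(R)^{1/2}
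\]
on each dyadic cube $R$ of side length $h$.

\begin{cor}\label{cor:Lq}
Let $2<q<\infty$, and suppose that $\sigma=1-(n-\kappa)(\frac12-\frac1q)$ is positive. Let $Q$ be a dyadic cube of side length $\ell$. If $v$ is a Neumann solution over $2Q$ and $h=2^{-k}\ell$ for an integer $k\geq0$, then
\begin{equation}\label{eqn:omega}
\norm{\omega_hv}_{L^q(Q)}\leq C(h/\ell)^\sigma\,\ell^{1-n/2+n/q}\,\psi_v(2Q)^{1/2}.
\end{equation}
If $v$ is a Neumann solution over $4Q$, then for some constant array $c$,
\begin{equation}\label{eqn:trace}
\norm{\Tr_{m-1}v-c}_{L^q(Q)}\leq C_q\abs Q^{1/q-1/2}\biggl(\int_{T(4Q)}t\abs{\nabla^mv}^2\biggr)^{1/2}.
\end{equation}
\end{cor}

\begin{proof}
Let $R$ run over the dyadic subcubes of $Q$ of side length $h$. By \eqref{eqn:local:slice}, $\sum_R\psi_v(R)\leq C\psi_v(2Q)$. By \eqref{eqn:morrey}, $\max_R\psi_v(R)\leq C(h/\ell)^\kappa\psi_v(2Q)$. Therefore
\begin{align*}
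\norm{\omega_hv}_{L^q(Q)}&=h^{1-n/2+n/q}\Bigl(\sum_R\psi_v(R)^{q/2}\Bigr)^{1/q}\\
&\leq Ch^{1-n/2+n/q}(h/\ell)^{\kappa(1/2-1/q)}\psi_v(2Q)^{1/2},
\end{align*}
which is \eqref{eqn:omega}.

Let $f_k$ be the function on $Q$ that equals $\fint_{T(R)}\nabla^{m-1}v$ on each dyadic subcube $R$ of side length $2^{-k}\ell$. Then $f_0$ is constant, and $f_k\to\Tr_{m-1}v$ in $L^2(Q)$ by the trace inequality on the boxes $T(R)$. The Poincar\'e inequality on the same boxes gives $\abs{f_{k+1}-f_k}\leq C\omega_{2^{-k}\ell}v$. Sum \eqref{eqn:omega} over $k$ and apply \eqref{eqn:weight} to the cube $2Q$. This gives \eqref{eqn:trace} with $c=f_0$.
\end{proof}

\section{The Neumann problem}\label{sec:neumann}

We now prove Theorem~\ref{thm:main} with
\[
\varepsilon=\frac4{n+2-\kappa}-\frac4{n+2},
\]
where $\kappa$ is as in Lemma~\ref{lem:improve}. For this choice, \eqref{eqn:range} is equivalent to
\begin{equation}\label{eqn:range:kappa}
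1<p<2,\qquad(n-\kappa)\Bigl(\frac1p-\frac12\Bigr)<1.
\end{equation}
That is, Corollary~\ref{cor:Lq} applies when $q$ is the exponent conjugate to $p$.

\subsection{Existence}

Suppose first that $g\in\G$. Let $w$ be the energy solution with data $(g,0)$, and put
\[
\Lambda=\NT(\nabla^mw)+\Lus(t\nabla^m\partial_tw).
\]
Choose $r<p$ that also satisfies \eqref{eqn:range:kappa}, and let $q$ be conjugate to $r$. Let $f=\mathcal M(\abs g^r)^{1/r}$, where $\mathcal M$ is the uncentered Hardy--Littlewood maximal operator over cubes. We will show that
\begin{equation}\label{eqn:level}
\abs{\{\Lambda>\tau\}}\leq\frac{C_r}{\tau^2}\int_{\R^n}\min(f,\tau)^2\quad\text{for all }\tau>0.
\end{equation}
Multiplying by $\tau^{p-1}$ and integrating in $\tau$ then gives $\norm\Lambda_p\leq C_p\norm f_p\leq C_p\norm g_p$, since $r<p<2$.

\subsubsection*{The decomposition}
Fix $\tau$. The set $\Omega=\{f>\tau\}$ is open and bounded; let $F$ be its complement. Take a Whitney decomposition of $\Omega$ into dyadic cubes $Q_i$ such that
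\[
12\ell(Q_i)\leq\dist(4Q_i,F)\leq C\ell(Q_i).
\]
The cubes $4Q_i$ have bounded overlap, and $\fint_{Q_i}\abs g^r\leq C\tau^r$. Put
\[
b_i=\1_{Q_i}\Bigl(g-\fint_{Q_i}g\Bigr),\qquad b=\sum_ib_i.
\]
Then $b\in\G$, $\norm{b_i}_r\leq C\tau\abs{Q_i}^{1/r}$, and $\abs{g-b}\leq C\min(f,\tau)$ almost everywhere.

\subsubsection*{Moving the bad part into the interior}
Let $K=\bigcup_iT(4Q_i)$. Let $\mathcal V$ be the space of all $v\in\dot W^{m,2}(\Rp)$ that are Neumann solutions over every $4Q_i$. Each $b_i$ has integral zero. So for $v\in\mathcal V$, H\"older's inequality and \eqref{eqn:trace} give
\begin{align*}
\abs{\langle\Tr_{m-1}v,b\rangle_{\R^n}}
&\leq C_r\tau\sum_i\abs{Q_i}^{1/2}\biggl(\int_{T(4Q_i)}t\abs{\nabla^mv}^2\biggr)^{1/2}\\
&\leq C_r\tau\abs\Omega^{1/2}\biggl(\int_Kt\abs{\nabla^mv}^2\biggr)^{1/2}.
\end{align*}
By the Hahn--Banach and Riesz theorems in $L^2(K,t\,dx\,dt)$, there is an array $\Psi$, vanishing outside $K$, such that
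\begin{equation}\label{eqn:sweep}
\norm\Psi_\T\leq C_r\tau\abs\Omega^{1/2},\qquad
\langle\Tr_{m-1}v,b\rangle_{\R^n}=\langle\nabla^mv,\Psi\rangle\quad\text{for all }v\in\mathcal V.
\end{equation}
Since $K$ is bounded, $\Psi\in L^2(\Rp)$. Let $u$ be the energy solution with data $(g-b,\Psi)$.

We claim that $\nabla^mw=\nabla^mu$ almost everywhere outside $K$. Let $\Phi\in L^2(\Rp)$ vanish on $K$, and let $v$ be the energy solution with data $(0,\Phi)$. Then $v\in\mathcal V$. Because $a$ is Hermitian, \eqref{eqn:energy} and \eqref{eqn:sweep} give
\[
\langle\Phi,\nabla^m(w-u)\rangle=a(v,w-u)=\langle\Tr_{m-1}v,b\rangle_{\R^n}-\langle\nabla^mv,\Psi\rangle=0.
\]
This proves the claim.

\subsubsection*{The estimate on $F$}
Let $\Gamma=\{(y,s):\dist(y,F)<s\}$. If $Y\in\Gamma$, then $B_Y$ does not meet $K$. Indeed, $\dist(z,F)<3t$ for $(z,t)\in B_Y$, whereas $\dist(z,F)>3t$ for $(z,t)\in K$. It follows from the claim that
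\[
\Lambda=\NT(\nabla^mu)+\Lus(\1_\Gamma\,t\nabla^m\partial_tu)\quad\text{on }F.
\]
By Proposition~\ref{prp:L2}, \eqref{eqn:tent:L2} and \eqref{eqn:sweep},
\[
\tau^2\abs{\{\Lambda>\tau\}}\leq\tau^2\abs\Omega+\int_F\Lambda^2
\leq C\norm{g-b}_2^2+C_r\tau^2\abs\Omega\leq C_r\int_{\R^n}\min(f,\tau)^2.
\]
This is \eqref{eqn:level}. Thus \eqref{eqn:main} holds for $g\in\G$.

\subsubsection*{General data}
Let $g\in L^p(\R^n)$. Choose $g_k\in\G$ with $g_k\to g$ in $L^p$, and let $w_k$ be the energy solution with data $(g_k,0)$. By \eqref{eqn:main} for the differences and by \eqref{eqn:tent:box}, $\nabla^mw_k$ converges in $L^1(T(R))$ and in $L^2(W(R))$ for every cube $R$. The limit is $\nabla^mw$ for some $w\in\dot W^{m,2}_{loc}(\Rp)$, and \eqref{eqn:neumann} passes to the limit. In particular $Lw=0$. By Lemma~\ref{lem:caccioppoli}, $\nabla^m\partial_tw_k\to\nabla^m\partial_tw$ in $L^2_{loc}(\Rp)$, and Fatou's lemma gives \eqref{eqn:main}.

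\subsection{Uniqueness}

Let $w\in\dot W^{m,2}_{loc}(\Rp)$ satisfy $N=\NT(\nabla^mw)\in L^p(\R^n)$, and suppose that $a(\varphi,w)=0$ for all $\varphi\in C_0^\infty(\Rw)$. We must show that $\nabla^mw=0$. Now let $q$ be conjugate to~$p$. We will smooth $w$ near the boundary, show that the result has finite energy, and then test it against an energy solution.

\subsubsection*{Smoothing}
Fix a smooth function $\chi$ with $\chi(t)=1$ for $t\leq1/4$ and $\chi(t)=0$ for $t\geq1/2$. For $h$ an integer power of $2$, put
\[
\Reg_hf=f+\chi(t/h)(J_hf-f).
\]
Thus $\Reg_hf=J_hf$ for $t\leq h/4$ and $\Reg_hf=f$ for $t\geq h/2$. Let $R$ be a dyadic cube of side length $h$. On $R\times(0,h/2)$, the function $\Reg_hf$ depends only on the values of $f$ in $W(R)$. Also $\Reg_h$ fixes polynomials of degree at most $m-1$. By the Poincar\'e inequality in $W(R)$,
\begin{equation}\label{eqn:smoothing}
\sup_{R\times(0,h/4)}\abs{\nabla^m\Reg_hf}^2+\fint_{R\times(h/4,h/2)}\abs{\nabla^m\Reg_hf}^2\leq C\fint_{W(R)}\abs{\nabla^mf}^2.
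\end{equation}

If $\varphi\in C_0^\infty(\Rw)$, then so is $\Reg_h\varphi$, and hence
\[
a(\varphi,\Reg_hw)=a(\varphi,\Reg_hw)-a(\Reg_h\varphi,w).
\]
The two integrands on the right agree for $t\geq h/2$. On each box $R\times(0,h/2)$ we estimate them by \eqref{eqn:smoothing}, applied to $w$ and to $\varphi$, and by \eqref{eqn:tent:box}. Summing over $R$ and using H\"older's inequality, we obtain
\begin{equation}\label{eqn:error}
\abs{a(\varphi,\Reg_hw)}\leq C\sum_R\abs R\biggl(\fint_{3R}\omega_h\varphi\biggr)\biggl(\fint_{3R}N\biggr)\leq C\norm{\omega_h\varphi}_q\norm N_p.
\end{equation}

\subsubsection*{Finite energy}
Since $q>2$, we have $\norm{\omega_h\varphi}_q\leq C_{h,q}\norm{\nabla^m\varphi}_{L^2(\Rp)}$. So there is a $z_h\in\dot W^{m,2}(\Rp)$ with $a(\varphi,z_h)=a(\varphi,\Reg_hw)$ for all $\varphi\in C_0^\infty(\Rw)$. By \eqref{eqn:error} and density,
\begin{equation}\label{eqn:error:z}
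\abs{a(v,z_h)}\leq C\norm{\omega_hv}_q\norm N_p\quad\text{for all }v\in\dot W^{m,2}(\Rp).
\end{equation}

We claim that $\nabla^m\Reg_hw=\nabla^mz_h$. Since $p<2$, summing \eqref{eqn:tent:box} over a grid of cubes $R$ of side length $s$ gives
\[
\sum_R\int_{W(R)}\abs{\nabla^mw}^2\leq Cs^{n+1}\biggl(\sum_R\fint_{3R}N^p\biggr)^{2/p}\leq Cs^{1+n-2n/p}\norm N_p^2.
\]
Here $n-2n/p<0$. Using this for $s=h,2h,4h,\dots$, together with \eqref{eqn:smoothing}, we see that $\sup_{\rho\geq h}I_\rho(\Reg_hw)<\infty$. Thus $y=\Reg_hw-z_h$ is a Neumann solution over every cube, and $\psi_y(2Q)$ stays bounded as $\ell(Q)\to\infty$. By \eqref{eqn:morrey}, $\psi_y(R)=0$ for every cube $R$. This proves the claim.

\subsubsection*{Conclusion}
Let $\Phi\in C_0^\infty(\Rp)$, and let $v$ be the energy solution with data $(0,\Phi)$. Choose a power $\ell$ of $2$ such that $\Phi=0$ for $t<2\ell$. Then $v$ is a Neumann solution over $2Q$ for each dyadic cube $Q$ of side length $\ell$. Summing the $q$th power of \eqref{eqn:omega} over these cubes gives
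\[
\norm{\omega_hv}_q\leq C_{\ell,q}\,h^\sigma\norm{\nabla^mv}_{L^2(\Rp)}\quad\text{for }h\leq\ell.
\]
For such $h$ we have $\nabla^mw=\nabla^mz_h$ on the support of $\Phi$. By \eqref{eqn:error:z},
\[
\abs{\langle\Phi,\nabla^mw\rangle}=\abs{a(v,z_h)}\leq C_{\ell,q}\,h^\sigma\norm{\nabla^mv}_{L^2(\Rp)}\norm N_p.
\]
Since $\sigma>0$, letting $h\to0$ shows that $\langle\Phi,\nabla^mw\rangle=0$. Hence $\nabla^mw=0$, and the proof of Theorem~\ref{thm:main} is complete. \qed

\end{document}
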